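# A short proof that online bin packing with cardinality constraints has competitive ratio 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Békési, Dósa, Epstein and Levin proved that the overall asymptotic and absolute competitive ratios of online bin packing with cardinality constraints both equal 2. We give a short, self-contained proof of both the lower and the upper bound. For the lower bound, the offline packing is obtained from the algorithm's own packing by one exchange per bin. For the upper bound, we analyse a greedy algorithm with two rules. A small change to the lower bound shows that the theorem also holds for randomized algorithms.

## 1. Introduction

Fix an integer $k\ge2$. Items with sizes in $(0,1]$ arrive one at a time, and each must be put irrevocably into a bin before the next arrives. A bin may hold at most $k$ items, of total size at most 1.

For an input $L$, let $A(L)$ be the number of bins used by an algorithm $A$, and let $\mathrm{OPT}(L)$ be the minimum possible number. The *absolute* and *asymptotic* competitive ratios of $A$ are, respectively,

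$$\sup_L\frac{A(L)}{\mathrm{OPT}(L)}\qquad\text{and}\qquad\lim_{K\to\infty}\ \sup_{\mathrm{OPT}(L)\ge K}\frac{A(L)}{\mathrm{OPT}(L)}.$$

The second never exceeds the first. In either sense, the *overall* ratio of the problem is obtained by taking the infimum over online algorithms and then the supremum over $k$. Algorithms are deterministic except in Section 4.

**Theorem 1.** *For every $k\ge 2$:*

*(a) every online algorithm has asymptotic competitive ratio at least $2k/(k+1)$;*

*(b) some online algorithm satisfies $A(L)\le2\,\mathrm{OPT}(L)$ for every input $L$.*

*Hence the overall asymptotic and absolute competitive ratios both equal 2.*

### Previous results

Krause, Shen and Schwetman [9] proved an asymptotic upper bound of $2.7-2.4/k$. Babel, Chen, Kellerer and Kotov [1] achieved asymptotic ratio 2. Békési, Dósa and Epstein [6] proved (b) using a variant of their algorithm.

The best overall asymptotic lower bound was $248/161\approx1.5404$, inherited from classical bin packing [4], until Balogh, Békési, Dósa, Epstein and Levin [2] proved (a). The last sentence of Theorem 1 is their main theorem, and theirs is the simplest earlier proof I know. They also give finer lower bounds for individual values of $k$, which are separate results and are not treated here.

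### What is new

**An exchange argument for (a).** The proof in [2] fixes the number of tiny items. It lets the number of large items depend on how many bins the algorithm has opened, builds an offline packing, and minimizes the resulting ratio over that number of bins. A separate lemma absorbs the rounding errors.

We fix the number of *bins* instead and reuse the algorithm's own packing. Nothing needs to be minimized or rounded. We also draw the tiny sizes from a fixed list of powers of $k$, so their order alone gives the gap we need. This replaces the three recursively defined sequences of [2] and the lemma on their invariants.

We keep two ideas from earlier work. Choosing sizes by binary search goes back to [7, 1, 8] for $k=2$. Creating a multiplicative gap and then sending items of size nearly 1 is due to [2]. Stopping at a given number of bins is mentioned as a possible rule in [3].

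**A two-rule algorithm for (b).** Paper [2] cites (b), whereas we prove it. Pairing bins, and treating bins with $k-1$ items specially, are ideas from [1, 6]. We replace the case-by-case instructions for pairing with one rule: form a pair whenever possible.

**Randomized algorithms.** The input in [2] adapts to the algorithm's decisions. Section 4 shows that a fixed distribution of inputs suffices, so the overall ratios remain 2 for randomized algorithms. To my knowledge this is new. The earlier bound of [4] is known to hold for randomized algorithms (see [5]).

Sections 2 and 3 contain the whole proof of Theorem 1 and use no outside results.

## 2. The lower bound

Fix an online algorithm $A$ and a positive multiple $m$ of $k$. Put $n=km$.

**The input.** Start with a pool of $2^{n+1}-1$ sizes,
$$k^{-2},\ k^{-3},\ k^{-4},\ \dots,\ k^{-2^{n+1}}.$$
Repeatedly present an item whose size is the median of the pool.

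- If $A$ puts it into a new bin, call it a *leader* and keep only the smaller sizes in the pool.
- Otherwise call it a *follower* and keep only the larger sizes.

Stop as soon as $A$ has $m$ bins. This takes at most $n$ items, since a bin holds at most $k$. After $i$ items the pool has $2^{n+1-i}-1$ sizes, so some size $t$ remains at the end.

Every leader is larger than $t$. Every follower is smaller than $t$, and hence at most $t/k$, because all these sizes are powers of $k$.

Complete the input $L$ with $m$ *large* items of size $1-t>1/2$.

**The online cost.** A large item fits neither with a leader nor with another large item. Each of the first $m$ bins contains a leader, so $A(L)=2m$.

**The offline cost.** In each of the first $m$ bins of $A$, exchange the leader for a large item. The number of items in the bin is unchanged, and their total size is at most $(1-t)+(k-1)t/k<1$. Pack the $m$ removed leaders $k$ to a bin, which is possible since each has size at most $k^{-2}$. Thus $\mathrm{OPT}(L)\le m+m/k$, and
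$$\frac{A(L)}{\mathrm{OPT}(L)}\ \ge\ \frac{2m}{m+m/k}\ =\ \frac{2k}{k+1}.$$

The large items force $\mathrm{OPT}(L)\ge m$, and $m$ can be arbitrarily large. This proves (a). ∎

## 3. The upper bound

All bins below are nonempty. A bin is *thin* if it has at most $k-2$ items. A pair of distinct bins is

- *heavy* if its items have total size greater than 1;
- *crowded* if it has at least $k$ items in total;
- *good* if it is both heavy and crowded.

A bin is *active* until the algorithm retires it.

**The algorithm.** When an item $x$ arrives:

1. If $x$ can be legally placed, in an active bin or a new bin, so that its bin forms a good pair with another active bin, do so and retire that pair.
2. Otherwise put $x$ into a thin active bin in which it fits, or into a new bin if there is none.

Ties are broken arbitrarily.

Call the bins that are active at the end *survivors*. All their items were placed by Rule 2, so each has at most $k-1$ items. The rules give two facts.

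**(F1)** *No two survivors form a good pair.* Otherwise Rule 1 would have applied to the last item placed in either of them.

**(F2)** *If one survivor was opened while another existed and was thin, then the two form a heavy pair.* Indeed, the first item of the newer bin did not fit into the older one.

**Claim.** *Either all pairs of survivors are heavy, or all pairs of survivors are crowded.*

*Proof.* If all survivors are thin, then all pairs are heavy by (F2). If at most one is thin, then every pair includes a bin with $k-1$ items and so is crowded.

In the remaining case there are a survivor $F$ with $k-1$ items and two thin survivors $T$ and $U$. We show that this is impossible. Say $U$ was opened after $T$, by the item $x$.

The pair $\{F,U\}$ is crowded, so by (F1) it is not heavy. By (F2), $F$ was therefore not opened after $U$. By (F2) again, $F$ was not thin when $U$ was opened. So $F$ already held its $k-1$ items when $x$ arrived.

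Since $\{F,U\}$ is not heavy, $x$ could have been placed in $F$. Since $x$ did not fit into $T$, this would have made $\{F,T\}$ heavy as well as crowded. Thus Rule 1 applied to $x$, contradicting the fact that $x$ lies in a survivor. ∎

**Proof of (b).** If all pairs of survivors are heavy, let the *weight* of each item be its size. Otherwise give every item weight $1/k$. In both cases a legal bin has weight at most 1, so $\mathrm{OPT}(L)$ is at least the total weight.

Every retired pair has weight at least 1. By the Claim, so does every pair of survivors. Pair up the survivors arbitrarily. The algorithm's bins then form $\lfloor A(L)/2\rfloor$ pairs of weight at least 1 each, with one further bin of positive weight if $A(L)$ is odd. Since $\mathrm{OPT}(L)$ is an integer, $\mathrm{OPT}(L)\ge\lceil A(L)/2\rceil$. ∎

This completes the proof of Theorem 1.

## 4. Randomization does not help

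For a randomized algorithm, replace $A(L)$ in the definitions by its expectation. The input is fixed before the algorithm makes its random choices; that is, the adversary is oblivious.

**Theorem 2.** *For every $k\ge2$, every randomized online algorithm has asymptotic competitive ratio at least $2-3/(\sqrt k+1)$. Hence both overall ratios equal 2 for randomized algorithms as well.*

*Proof.* Let $m$ be a positive integer, and put $n=(k-1)m$ and $p=1/\sqrt k$. Present exactly $n$ items using the pool of Section 2, but let coins choose the halves. After presenting the median, *mark* that item with probability $p$, independently of everything so far. Keep the smaller sizes if it is marked, and the larger sizes otherwise.

Let $t$ be the one remaining size, and finish with $m$ large items of size $1-t$. This distribution of inputs does not depend on the algorithm. As before, marked items are larger than $t$, and the other tiny items have size at most $t/k$.

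*The offline cost.* Each large item can share a bin with $k-1$ unmarked tiny items, which accommodates all of them. Pack the marked items $k$ to a bin. This gives
$$\mathbb E[\mathrm{OPT}]\le m+pn/k+1\le(1+p)m+1.$$

*The online cost.* Call a tiny item *fresh* if its bin contains no earlier marked item. Let $C$ be the number of fresh items, and let $D$ be the number of bins that receive a marked item. Then $D$ is exactly the number of marked fresh items.

Whether an item is fresh depends only on the earlier marks and the algorithm's random choices. It is therefore independent of the item's own mark, so $\mathbb E[D]=p\,\mathbb E[C]$.

Every tiny item that is not fresh follows a marked item into one of these $D$ bins. Hence $n\le C+(k-1)D$. Taking expectations gives
$$\mathbb E[D]\ \ge\ \frac{n}{k-1+1/p}\ =\ \Bigl(1-\frac{\sqrt k}{k-1+\sqrt k}\Bigr)m\ \ge\ (1-p)m.$$
The large items need $m$ bins other than these $D$ bins, so $\mathbb E[A]\ge(2-p)m$.

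By averaging, one of the finitely many possible inputs $L$ satisfies
$$\frac{\mathbb E[A(L)]}{\mathrm{OPT}(L)}\ \ge\ \frac{(2-p)m}{(1+p)m+1}.$$
This input has $\mathrm{OPT}(L)\ge m$. Letting $m\to\infty$ gives the lower bound
$$\frac{2-p}{1+p}=2-\frac{3}{\sqrt k+1}.$$
It tends to 2 as $k\to\infty$, and Theorem 1(b) supplies the matching upper bound. ∎
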